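\documentclass[11pt,a4paper,leqno]{article}
\usepackage{amssymb,amsmath,amsthm}

\def\QQ{{\bf Q}}
\def\mGamma{{\mit\Gamma}}
\newcommand{\Ex}{\mathop{\bf E}\nolimits}
\numberwithin{equation}{section}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}

\title{Random Midpoints and Polynomial Solvability\\
in Minimum 0-Extension Problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the minimum $0$-extension problem {\bf 0-Ext}$[\mGamma]$, facilities are
placed at vertices of a graph $\mGamma$, some at prescribed positions, so as
to minimize a nonnegative combination of their mutual distances.
Karzanov showed that the problem is NP-hard unless $\mGamma$ is orientable and
modular. Hirai showed that all remaining cases are solvable in polynomial time,
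by building a theory of discrete convex functions on such graphs and applying
a theorem on valued CSP.

We give a short elementary proof of Hirai's theorem. We define a random
midpoint of two vertices by maximizing a random combination of height and
distance over the interval between them. Two inequalities for this midpoint
imply that the basic linear programming relaxation has an integral optimal
solution. The only outside result needed is that linear programs are solvable
in polynomial time. The proof also covers orientable modular metrics.
\end{abstract}

\section{Introduction}

Let $\mGamma$ be a finite connected simple graph with vertex set $T$ and
shortest path metric $d$. A {\em $0$-extension} of $d$ to a finite set
$V \supseteq T$ is a semimetric on $V$ that agrees with $d$ on $T$ and puts
each $i \in V$ at distance zero from some $\rho_i \in T$. The distance between
$i$ and $j$ is then $d(\rho_i,\rho_j)$. Thus Karzanov's
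{\em minimum $0$-extension problem}~\cite{Kar98} takes the form of a facility
location problem:
\begin{description}
\item[{\bf 0-Ext}${[\mGamma]}$:]
Given $V \supseteq T$ and $c: \binom{V}{2} \to \QQ_+$,\\
minimize $\sum_{ij} c(ij)\, d(\rho_i,\rho_j)$ over all
$\rho \in T^V$ with $\rho_s = s$ for $s \in T$.
\end{description}
Its complexity depends on $\mGamma$. For $K_2$ it is the minimum cut problem,
and for $K_3$ it is the NP-hard $3$-terminal cut problem~\cite{DJPSY}.
Polynomial time algorithms were found for trees by Picard and
Ratliff~\cite{PR}, for median graphs by Chepoi~\cite{Chepoi}, and for frames
and some further graphs by Karzanov~\cite{Kar98,Kar04a}.

Two conditions decide the general case. The {\em interval} between $x$ and $y$
is
\[
I(x,y) := \{u \in T \mid d(x,u)+d(u,y) = d(x,y)\},
\]
and a {\em median} of $x,y,z$ is a point of $I(x,y)\cap I(y,z)\cap I(z,x)$.
We call $\mGamma$ {\em modular} if any three vertices have at least one median.
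An orientation of the edges is {\em admissible} if in every $4$-cycle
$(p,q,q',p')$ we have $p \to q$ exactly when $p' \to q'$. We call $\mGamma$
{\em orientable} if such an orientation exists.

\begin{Thm}[Karzanov~\cite{Kar98}]
{\bf 0-Ext}$[\mGamma]$ is NP-hard unless $\mGamma$ is both orientable and
modular.
\end{Thm}

The purpose of this paper is a short proof of the complementary statement.

\begin{Thm}[Hirai~\cite{Hirai16}]\label{thm:main}
For every orientable modular graph $\mGamma$, the problem
{\bf 0-Ext}$[\mGamma]$ can be solved in polynomial time.
\end{Thm}

The running time will be polynomial even when $\mGamma$ is part of the input.

The proof in \cite{Hirai16} describes $\mGamma$ as glued from modular
semilattices, shows that a subdivision of $\mGamma$ is again orientable
modular, and introduces submodular and L-convex functions on these structures.
It then derives a local optimality criterion, solves the local problems by a
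theorem of Thapper and \v{Z}ivn\'y~\cite{TZ12} on valued constraint
satisfaction problems (valued CSP), and bounds the number of descent steps by
cost scaling. Hirai~\cite{Hirai18} later obtained a sharp bound on the number
of steps, using the structure theory of~\cite{CCHO}.
Dvorak and Kolmogorov~\cite{DK} extended the theory, gave a faster descent
algorithm, and proved that the basic LP relaxation of the whole problem is
exact. As far as we know, every earlier proof of Theorem~\ref{thm:main} passes
through this theory of L-convex functions. The dichotomy theorem for
finite-valued CSP~\cite{TZ16} shows that each {\bf 0-Ext}$[\mGamma]$ is in P or
NP-hard, but does not by itself place the orientable modular graphs on either
side.

We prove the exactness of the basic LP relaxation directly from the definitions
above. We use no lattice theory, no subdivision, no descent algorithm, and no
theorem on valued CSP.

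\paragraph{Overview.}
Suppose first that $\mGamma$ is a path with vertices $1,2,\ldots,k$.
Toss a fair coin to choose an operation $\theta \in \{\min,\max\}$. Then
\begin{equation}\label{eqn:intro}
\Ex d(\theta(x,y),\theta(x',y')) \leq \frac{d(x,x')+d(y,y')}{2},
\end{equation}
where $\Ex$ denotes expectation. This is the submodularity of the distance.
It says that merging two solutions by $\theta$ costs, in expectation, no more
than the average of their costs.

We construct such a random operation on every orientable modular graph.
An admissible orientation gives a {\em height function} $r$, which increases by
one along each arc. Choose a sign $\varepsilon$ and a number $t \in (-1,1)$
uniformly at random, and let
\[
\theta(x,y) := \mbox{the point $u \in I(x,y)$ that maximizes }
\varepsilon\, r(u) + t\, d(x,u).
\]
An exchange argument shows that when $y$ moves away from $x$, the point
$\theta(x,y)$ can only move away from $x$. Integration over $t$ shows that its
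expected distance from $x$ is $d(x,y)/2$. These two facts give
(\ref{eqn:intro}). Moreover $\theta$ is commutative on edges, which makes
(\ref{eqn:intro}) strict when $(x',y') = (y,x)$ and $x \neq y$.

A solution of the basic LP relaxation assigns a probability distribution on $T$
to each facility. Merge two independent copies of an optimal solution by
$\theta$. By (\ref{eqn:intro}) the result is optimal. By strictness its
distributions are on average less spread out, unless they were all point
masses. Hence the least spread out optimal solution is integral.

The closest antecedent of $\theta$ is the {\em fractional join} of
Hirai~\cite[Section~3.1]{Hirai16}. When $\mGamma$ is the covering graph of a
modular semilattice, $\theta$ is the meet for $\varepsilon=-1$ and is
distributed as the fractional join for $\varepsilon=+1$. For these graphs,
(\ref{eqn:intro}) is his theorem that the distance is submodular. What we add is
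a formula that makes sense on all orientable modular graphs, a direct proof of
(\ref{eqn:intro}), and the use of strictness to obtain integrality.
The exchange argument is the classical one for parametric optimization on
lattices~\cite{Topkis}, which also underlies principal partitions and
Harder--Narasimhan filtrations; see~\cite{IOS}. Applying an operation to
samples from an LP solution is a standard device in the study of valued CSP;
compare~\cite{KTZ,TZ12}.

\paragraph{Organization.}
Section~\ref{sec:pre} introduces the relaxation and constructs the height
function. Section~\ref{sec:mid} treats the random midpoint.
Section~\ref{sec:ext} completes the proof of Theorem~\ref{thm:main} and then
extends it to metrics. Section~\ref{sec:con} uses $\theta$ to construct the
symmetric fractional polymorphism sought in \cite[Section~6]{Hirai16}.

\paragraph{Notation.}
We write $\QQ$ for the rationals and $\QQ_+$ for the nonnegative rationals.
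A sequence $(x_0,\ldots,x_k)$ of points is {\em geodesic} if
$\sum_{i} d(x_{i-1},x_i) = d(x_0,x_k)$. It remains geodesic if terms are
deleted, or if a point of $I(x_{i-1},x_i)$ is inserted between $x_{i-1}$ and
$x_i$. In particular, $z \in I(x,y)$ implies $I(x,z) \subseteq I(x,y)$.
An {\em operation} is a map $T \times T \to T$.

\section{Preliminaries}\label{sec:pre}

\subsection{The basic LP relaxation}\label{subsec:BLP}
It is convenient to give each $i \in V$ a nonempty {\em list}
$L_i \subseteq T$, and to minimize over all {\em locations}
$\rho \in \prod_{i} L_i$. In {\bf 0-Ext}$[\mGamma]$ we have $L_s = \{s\}$ for
$s \in T$, and $L_i = T$ otherwise. Fix a linear order on $V$.
For a probability distribution $\lambda$ on $T \times T$, put
\[
d(\lambda) := \sum_{x,x' \in T} \lambda(x,x')\, d(x,x').
\]
The {\em basic LP relaxation}, also called the earthmover
relaxation~\cite{CKNZ}, is
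\begin{eqnarray*}
\mbox{{\bf BLP}: \quad Min.} && \sum_{i<j} c(ij)\, d(\lambda_{ij}) \\
\mbox{s.t.} && \mbox{$\pi_i$ is a distribution on $T$ supported in $L_i$}
\quad (i \in V),\\
&& \mbox{$\lambda_{ij}$ is a distribution on $T \times T$
with marginals $\pi_i,\pi_j$} \quad (i<j).
\end{eqnarray*}
This is a linear program with $O(|V|^2|T|^2)$ variables and constraints.
A feasible solution $(\pi,\lambda)$ is {\em integral} if every $\pi_i$ is a
point mass. Then every $\lambda_{ij}$ is a point mass too. So the integral
solutions correspond to the locations, with the same cost.

\subsection{Rectangles and the height function}\label{subsec:height}
Let $\mGamma$ be modular. By the definition of a median, every median $m$ of
$x,y,z$ satisfies
\begin{equation}\label{eqn:median}
2d(x,m) = d(x,y) + d(x,z) - d(y,z).
\end{equation}
A quadruple $(p,q,q',p')$ is a {\em rectangle} with side lengths $a,b \geq 0$ if
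\[
d(p,q) = d(p',q') = a, \quad d(p,p') = d(q,q') = b, \quad
d(p,q') = d(q,p') = a+b.
\]
A cyclic shift of a rectangle is a rectangle with $a$ and $b$ exchanged.
The next lemma collects two routine facts on modular spaces; see \cite{BVV}
for background.

\begin{Lem}\label{lem:rect}
\begin{itemize}
\item[{\rm (1)}] Let $u,v \in I(x,y)$, let $m$ be a median of $x,u,v$, and let
$m'$ be a median of $y,u,v$. Then $(m,u,m',v)$ is a rectangle, and
\[
d(x,m) + d(x,m') = d(x,u) + d(x,v).
\]
\item[{\rm (2)}] If $(p,q,q',p')$ is a rectangle and $w \in I(p,q)$, then there
is $w' \in I(p',q')$ such that $(p,w,w',p')$ and $(w,q,q',w')$ are rectangles.
\end{itemize}
\end{Lem}
\begin{proof}
(1). Since $d(x,u) - d(x,v) = d(y,v) - d(y,u)$, formula (\ref{eqn:median})
gives $d(u,m) = d(v,m') =: a$ and $d(v,m) = d(u,m') =: b$.
The sequences $(u,m,v)$ and $(x,m,u,m',y)$ are geodesic, so
$d(u,v) = d(m,m') = a+b$. Both sides of the displayed equation are equal to
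$2d(x,m)+a+b$.

(2). Let $a,b$ be the side lengths and let $\alpha := d(p,w)$.
The sequences $(q,w,p,p')$ and $(p,w,q,q')$ are geodesic, so
$d(w,p') = \alpha+b$ and $d(w,q') = a-\alpha+b$.
Let $w'$ be a median of $w,p',q'$. By (\ref{eqn:median}),
\[
d(w,w') = b, \quad d(p',w') = \alpha, \quad d(q',w') = a - \alpha.
\]
Finally $(p,p',w',q')$ and $(q,q',w',p')$ are geodesic, so
$d(p,w') = \alpha + b$ and $d(q,w') = a - \alpha + b$.
\end{proof}

Orientability enters the proof only through the following lemma.

\begin{Lem}\label{lem:height}
If $\mGamma$ is orientable modular, then there is $r: T \to \QQ$ such that
\begin{itemize}
\item[{\rm (1)}] $|r(x) - r(y)| \leq d(x,y)$ for all $x,y$, with equality when
$xy$ is an edge, and
\item[{\rm (2)}] $r(q) - r(p) = r(q') - r(p')$ for every rectangle
$(p,q,q',p')$.
\end{itemize}
\end{Lem}
\begin{proof}
Fix an admissible orientation. For each arc $u \to v$ put $\sigma(u,v) := 1$
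and $\sigma(v,u) := -1$. Admissibility says that
\begin{equation}\label{eqn:adm}
\sigma(p,q) = \sigma(p',q') \quad \mbox{for every $4$-cycle $(p,q,q',p')$.}
\end{equation}

(1). It suffices to find $r$ with $r(u) = r(v) + \sigma(v,u)$ for every edge
$vu$. Fix a vertex $o$. For an edge $vu$, a median of $o,v,u$ is $v$ or $u$, so
one end of the edge is closer to $o$ than the other. Put $r(o) := 0$.
In increasing order of $d(o,u)$, put $r(u) := r(v) + \sigma(v,u)$, where $v$ is
a neighbor of $u$ in $I(o,u)$. We must check that another such neighbor $w$
gives the same value. Here $d(o,v) = d(o,w)$, and so $d(v,w)=2$.
By (\ref{eqn:median}), a median $m$ of $o,v,w$ is adjacent to $v$ and $w$ and
is closer to $o$ than they are. Hence $(m,v,u,w)$ is a $4$-cycle.
By induction and (\ref{eqn:adm}),
\begin{eqnarray}\label{eqn:welldef}
r(v) + \sigma(v,u) &=& r(m) + \sigma(m,v) + \sigma(v,u) \\
&=& r(m) + \sigma(w,u) + \sigma(m,w) \ = \ r(w) + \sigma(w,u). \nonumber
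\end{eqnarray}

(2). We use induction on the sum $a+b$ of the side lengths. The equation is
invariant under cyclic shifts. It is trivial if $a=0$ or $b=0$, and it is
(\ref{eqn:adm}) if $a=b=1$. Otherwise we may assume that there is
$w \in I(p,q) \setminus \{p,q\}$. Split the rectangle at $w$ by
Lemma~\ref{lem:rect}~(2), and add the equations of the two smaller rectangles.
\end{proof}

\section{Random midpoint on orientable modular graph}\label{sec:mid}
Let $\mGamma$ be orientable modular, and fix a function $r$ as in
Lemma~\ref{lem:height}. We state the properties of the random midpoint in
Section~\ref{subsec:def} and prove them in Section~\ref{subsec:proofs}.

\subsection{Random midpoint}\label{subsec:def}
For $\varepsilon \in \{-1,+1\}$, a real number $t$, and $x \in T$, let
\[
f_{\varepsilon,t,x}(u) := \varepsilon\, r(u) + t\, d(x,u) \quad (u \in T).
\]
We avoid ties by taking $t$ irrational.

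\begin{Lem}\label{lem:mono}
Let $t$ be irrational, $f := f_{\varepsilon,t,x}$, and $z \in I(x,y)$.
If $u$ maximizes $f$ over $I(x,y)$ and $v$ maximizes $f$ over $I(x,z)$, then
$v \in I(x,u)$. In particular, $f$ has a unique maximizer over $I(x,y)$.
\end{Lem}

Denote this maximizer by $\theta_{\varepsilon,t}(x,y)$. The
{\em random midpoint} is the operation $\theta := \theta_{\varepsilon,t}$, where
$\varepsilon \in \{-1,+1\}$ and $t \in (-1,1) \setminus \QQ$ are independent and
uniformly distributed. The same $(\varepsilon,t)$ is used for all pairs $(x,y)$.
Since $I(x,x) = \{x\}$, we always have $\theta(x,x) = x$.

For example, let $\mGamma$ be a star with all edges directed away from the
center, and let $x,y$ be distinct leaves. If $\varepsilon = -1$, then
$\theta(x,y)$ is the center. If $\varepsilon = +1$, then it is $x$ for $t<0$ and
$y$ for $t>0$. So $\theta$ need not be commutative, and it is a midpoint only on
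average.

\begin{Lem}\label{lem:mean}
$\Ex d(x,\theta(x,y)) = d(x,y)/2$ for all $x,y \in T$.
\end{Lem}

The two lemmas yield the main result of this section.

\begin{Thm}\label{thm:mid}
The random midpoint satisfies the following.
\begin{itemize}
\item[{\rm (1)}]
$\Ex d(\theta(x,y),\theta(x',y')) \leq (d(x,x') + d(y,y'))/2$ for all
$x,y,x',y' \in T$.
\item[{\rm (2)}]
$\Ex d(\theta(x,y),\theta(y,x)) < d(x,y)$ for all distinct $x,y \in T$.
\end{itemize}
\end{Thm}

In the language of valued CSP, (1) says that the distribution of $\theta$ is a
{\em fractional polymorphism} of $d$.

\subsection{Proofs}\label{subsec:proofs}

\begin{proof}[Proof of Lemma~\ref{lem:mono}]
Both $u$ and $v$ lie in $I(x,y)$. Let $m$ be a median of $x,u,v$, and let $m'$
be a median of $y,u,v$. By Lemma~\ref{lem:rect}~(1) and
Lemma~\ref{lem:height}~(2),
\[
f(m) + f(m') = f(u) + f(v).
\]
From $m \in I(x,v) \subseteq I(x,z)$ we get $f(m) \leq f(v)$, and from
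$m' \in I(u,y) \subseteq I(x,y)$ we get $f(m') \leq f(u)$. So both are
equalities, and
\[
0 = f(v) - f(m) = \varepsilon\,(r(v) - r(m)) + t\, d(m,v).
\]
As $t$ is irrational while $r$ and $d$ are rational, $d(m,v) = 0$. Hence
$v = m \in I(x,u)$. If $z=y$, then also $u \in I(x,v)$ by symmetry, and so
$u=v$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:mean}]
Fix $\varepsilon$, and let
$M(t) := \max_{u \in I(x,y)} f_{\varepsilon,t,x}(u)$ for $t \in [-1,1]$.
This is the maximum of finitely many affine functions of $t$, so it is
continuous and piecewise affine. For irrational $t$ in the interior of a piece,
the maximizer $\theta_{\varepsilon,t}(x,y)$ depends only on the piece, and the
slope of $M$ is $d(x,\theta_{\varepsilon,t}(x,y))$.
By Lemma~\ref{lem:height}~(1), every $u \in I(x,y)$ satisfies
\[
\varepsilon\, r(u) - d(x,u) \leq \varepsilon\, r(x), \qquad
\varepsilon\, r(u) + d(x,u) \leq \varepsilon\, r(y) + d(x,y).
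\]
Thus $M(-1)$ is attained at $x$ and $M(1)$ is attained at $y$. Therefore
\[
\int_{-1}^{1} d(x,\theta_{\varepsilon,t}(x,y))\, {\rm d}t
= M(1) - M(-1) = d(x,y) + \varepsilon\,(r(y) - r(x)).
\]
Divide by $2$ and average over $\varepsilon = \pm 1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mid}]
(1). If $z \in I(x,y)$, then Lemmas~\ref{lem:mono} and \ref{lem:mean} give
\[
\Ex d(\theta(x,y),\theta(x,z))
= \Ex d(x,\theta(x,y)) - \Ex d(x,\theta(x,z)) = d(y,z)/2.
\]
For arbitrary $y,y'$, apply this twice with a median $z$ of $x,y,y'$.
By the triangle inequality,
\begin{equation}\label{eqn:right}
\Ex d(\theta(x,y),\theta(x,y')) \leq (d(y,z) + d(z,y'))/2 = d(y,y')/2.
\end{equation}
Since $d(y,u) = d(x,y) - d(x,u)$ on $I(x,y)$, we have
$\theta_{\varepsilon,t}(y,x) = \theta_{\varepsilon,-t}(x,y)$ for all $x,y$.
As $t$ and $-t$ have the same distribution, (\ref{eqn:right}) also gives
\begin{equation}\label{eqn:left}
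\Ex d(\theta(x,y'),\theta(x',y')) \leq d(x,x')/2.
\end{equation}
Now add (\ref{eqn:right}) and (\ref{eqn:left}), and use the triangle
inequality.

(2). Let $z$ be a neighbor of $x$ in $I(x,y)$. Then $I(x,z) = \{x,z\}$ and
$|r(x) - r(z)| = d(x,z) > |t|\, d(x,z)$. So both $\theta(x,z)$ and $\theta(z,x)$
are equal to the one of $x,z$ at which $\varepsilon r$ is larger.
By (\ref{eqn:right}) and (\ref{eqn:left}),
\begin{align*}
\Ex d(\theta(x,y),\theta(y,x))
&\leq \Ex d(\theta(x,y),\theta(x,z)) + \Ex d(\theta(z,x),\theta(y,x)) \\
&\leq d(y,z) < d(x,y). \qedhere
\end{align*}
\end{proof}

\section{Minimum 0-extension problems}\label{sec:ext}

\subsection{Exactness of the basic LP relaxation}\label{subsec:exact}
Call $L \subseteq T$ {\em closed} if $x,y \in L$ always implies
$\theta(x,y) \in L$. Singletons and $T$ are closed, and these are the only lists
needed for Theorem~\ref{thm:main}. For these lists the next statement is due to
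Dvorak and Kolmogorov~\cite{DK}.

\begin{Thm}\label{thm:exact}
If $\mGamma$ is orientable modular and every list $L_i$ is closed, then
{\bf BLP} has an integral optimal solution.
\end{Thm}
\begin{proof}
Let $\vartheta$ be an operation. For a distribution $\pi$ on $T$, let
$\pi^{\vartheta}$ be the distribution of $\vartheta(x,y)$, where $x$ and $y$
are drawn independently from $\pi$. For a distribution $\lambda$ on $T \times T$,
let $\lambda^{\vartheta}$ be the distribution of
$(\vartheta(x,y),\vartheta(x',y'))$, where $(x,x')$ and $(y,y')$ are drawn
independently from $\lambda$. If $\lambda$ has marginals $\pi_i,\pi_j$, then
$\lambda^{\vartheta}$ has marginals $\pi_i^{\vartheta},\pi_j^{\vartheta}$.
For a product distribution we have
$(\pi \otimes \pi)^{\vartheta} = \pi^{\vartheta} \otimes \pi^{\vartheta}$.
With the expectation taken over $\theta$, Theorem~\ref{thm:mid}~(1) gives
\begin{equation}\label{eqn:merge}
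\Ex d(\lambda^{\theta})
= \sum_{x,x',y,y'} \lambda(x,x')\lambda(y,y')\,
\Ex d(\theta(x,y),\theta(x',y')) \leq d(\lambda).
\end{equation}
This inequality is strict if $\lambda(x,y)\lambda(y,x) > 0$ for some $x \neq y$,
by Theorem~\ref{thm:mid}~(2) applied to the term with $(x',y') = (y,x)$.

The optimal solutions of {\bf BLP} form a nonempty compact set. Among them
choose $(\pi,\lambda)$ minimizing the continuous function
\[
\Phi(\pi) := \sum_{i \in V} d(\pi_i \otimes \pi_i).
\]
Consider the finitely many operations $\vartheta$ that $\theta$ takes with
positive probability. For each of them, the distributions $\pi_i^{\vartheta}$
and $\lambda_{ij}^{\vartheta}$ form a feasible solution
$(\pi^{\vartheta},\lambda^{\vartheta})$, because the lists are closed.
By (\ref{eqn:merge}) and $c \geq 0$, the expected cost of
$(\pi^{\theta},\lambda^{\theta})$ is at most the optimal value. Hence every
$(\pi^{\vartheta},\lambda^{\vartheta})$ is optimal, and our choice of
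$(\pi,\lambda)$ gives $\Ex \Phi(\pi^{\theta}) \geq \Phi(\pi)$.

On the other hand, (\ref{eqn:merge}) gives
$\Ex d(\pi_i^{\theta} \otimes \pi_i^{\theta}) \leq d(\pi_i \otimes \pi_i)$ for
each $i$, with strict inequality if the support of $\pi_i$ contains two points.
Summing over $i$, we conclude that every $\pi_i$ is a point mass.
\end{proof}

\subsection{Proof of the main theorem (Theorem~\ref{thm:main})}
\label{subsec:main}
Solve {\bf BLP} with the lists of {\bf 0-Ext}$[\mGamma]$.
By Theorem~\ref{thm:exact}, its value $\tau$ is the minimum cost of a location.
Then take each $i \in V \setminus T$ in turn, and replace $L_i$ by a singleton
$\{s\} \subseteq L_i$ for which the value of {\bf BLP} remains $\tau$.
The lists stay closed, so such an $s$ exists at every step by
Theorem~\ref{thm:exact}, and we find it by trying all $s \in L_i$.
In the end the lists specify a location of cost $\tau$.
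We have solved at most $1 + |V||T|$ linear programs of polynomial size, and each
takes polynomial time~\cite{Khachiyan}. \qed

\begin{Rem}
The algorithm never computes the orientation, $r$, or $\theta$. It can be made
strongly polynomial by the method of Tardos~\cite{Tardos}, whose number of
arithmetic operations is polynomial in the size of the constraint matrix alone.
In {\bf BLP} this matrix has entries $0,\pm 1$.
\end{Rem}

\subsection{Minimum 0-extension problems for metrics}\label{subsec:metric}
Now let $d$ be any rational-valued metric on a finite set $T$, with points at
distance zero identified. Intervals, medians, modularity, and the problem
{\bf 0-Ext}$[d]$ are defined as before. The {\em support graph} $H_d$ joins
distinct points $x,y$ when $I(x,y) = \{x,y\}$.
Karzanov~\cite{Kar04b} proved that {\bf 0-Ext}$[d]$ is NP-hard unless $d$ is
modular and $H_d$ is orientable. Our argument gives the remaining case as well.

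\begin{Thm}[{Hirai~\cite[Section 5.4]{Hirai16}}]\label{thm:metric}
{\bf 0-Ext}$[d]$ can be solved in polynomial time whenever $d$ is modular and
$H_d$ is orientable.
\end{Thm}
\begin{proof}
Edges and neighbors now refer to $H_d$. Any two points are joined by a path of
$H_d$ that is a geodesic sequence: take a geodesic sequence of distinct points
between them with as many terms as possible. Given this, the proof of
Lemma~\ref{lem:rect} and Sections~\ref{sec:mid}, \ref{subsec:exact} and
\ref{subsec:main} apply word for word. It remains to prove
Lemma~\ref{lem:height} in this setting.

For each arc $u \to v$ put $\sigma(u,v) := d(u,v)$ and $\sigma(v,u) := -d(u,v)$.
A rectangle whose four sides are edges is a $4$-cycle whose opposite sides have
equal lengths, so it satisfies the equation in (\ref{eqn:adm}).
By Lemma~\ref{lem:rect}~(2), if one side of a rectangle is an edge, then so is
the opposite side.

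As before, the ends of each edge can be named $v,u$ so that $v \in I(o,u)$, and
we define $r$ by the same recursion. Let $v,w$ be distinct neighbors of $u$ in
$I(o,u)$, and let $m$ be a median of $o,v,w$. A median of $u,v,w$ lies in
$\{u,v\} \cap \{u,w\}$, so it is $u$. By Lemma~\ref{lem:rect}~(1), $(m,v,u,w)$ is
a rectangle. Its sides $vu$ and $uw$ are edges, hence all four sides are, and
(\ref{eqn:welldef}) applies. This proves part (1).
For part (2), use induction over the finitely many values of $a+b$.
A rectangle with $a,b>0$ either has four edges as its sides, or splits into two
smaller rectangles by Lemma~\ref{lem:rect}~(2).
\end{proof}

\begin{Rem}
Dvorak and Kolmogorov~\cite{DK} also allow nonnegative multiples of the terms
$\min\{d(\rho_i,p),d(\rho_i,q)\}$, for pairs $p,q$ whose shortest paths are all
directed from $p$ to $q$ in a fixed admissible orientation. Their tractability
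theorem for this problem follows in the same way. Such a term is represented by
a new element of $V$ with list $\{p,q\}$. This list is closed, since
$r(u) = r(p) + d(p,u)$ on $I(p,q)$, so that $\theta(p,q)$ and $\theta(q,p)$ are
both $q$ for $\varepsilon = +1$ and both $p$ for $\varepsilon = -1$.
\end{Rem}

\section{Concluding remark}\label{sec:con}
Our proof concerns tractability only. It does not replace the theory of L-convex
functions, or its other consequences in \cite{Hirai16} such as the local
optimality criterion and orbit-additivity.

It does bear on a question in \cite[Section~6]{Hirai16}. Hirai observed that, by
\cite{TZ16} and assuming P $\neq$ NP, each metric in Theorem~\ref{thm:metric}
has a fractional polymorphism supported on {\em symmetric idempotent}
operations, that is, operations with $\vartheta(x,y) = \vartheta(y,x)$ and
$\vartheta(x,x) = x$. He left its construction open. Its unconditional existence
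follows from \cite{DK} and \cite{KTZ}. We can construct one from $\theta$ by a
random version of an iteration that symmetrizes midpoint maps in metric
geometry; see Descombes~\cite{Descombes} and Basso and Miesch~\cite{BM}.
Let $\theta_0,\theta_1,\ldots$ be independent copies of $\theta$, and for each
pair $(x,y)$ define
\[
(x_0,y_0) := (x,y), \qquad
(x_{k+1},y_{k+1}) := (\theta_k(x_k,y_k),\, \theta_k(y_k,x_k)).
\]

\begin{Prop}
Almost surely, for every $(x,y)$ the sequences $(x_k)$ and $(y_k)$ are
eventually constant with a common value $\theta^*(x,y)$. The random operation
$\theta^*$ is symmetric and idempotent, and satisfies {\rm (\ref{eqn:intro})}.
\end{Prop}
\begin{proof}
Since $T$ is finite, Theorem~\ref{thm:mid}~(2) gives a constant $\gamma < 1$
with $\Ex d(x_k,y_k) \leq \gamma^k d(x,y)$. So the probability that
$x_k \neq y_k$ tends to zero. Once $x_k = y_k$, both sequences stay constant.
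This proves the first claim and idempotence. Exchanging $x$ and $y$ exchanges
the two sequences, which gives symmetry. For a second pair $(x',y')$,
Theorem~\ref{thm:mid}~(1) shows that $\Ex\,[d(x_k,x'_k) + d(y_k,y'_k)]$ is
nonincreasing in $k$. By bounded convergence its limit is
$2 \Ex d(\theta^*(x,y),\theta^*(x',y'))$.
\end{proof}

\end{document}
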